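\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\nwtri}{\textup{\textsf{Node-Weighted Triangle}}}
\newcommand{\nwt}{\textup{\textsf{NWT}}}
\newcommand{\MM}{\textup{\textsf{MM}}}
\newcommand{\Tri}{\textup{\textsf{Tri}}}
\newcommand{\wt}{\textup{\textsf{wt}}}

\title{Node-Weighted Triangles: The Naive Algorithm Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \nwtri{} problem asks for three pairwise adjacent vertices of total weight zero in an
$n$-vertex graph. After a long sequence of improvements, Akmal and Fischer [ICALP~'26] solved
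it in $O(\MM(n))$ time, where $\MM(n)$ is the cost of multiplying two $n\times n$ matrices.
They start from a naive algorithm, which tries each zero-sum triple of weights separately and
which they analyze when all weights are about equally frequent. For general inputs, they pack
the rarer weights into bundles and filter the edges of the resulting subgraphs.

We show that neither step is needed: the naive algorithm runs in $O(\MM(n))$ time on
\emph{every} input. The proof charges each triple of weights to its two most frequent members
and sums the charges in one line. It also counts the solutions, with no case analysis.
\end{abstract}

\section{Introduction}

Does putting weights on the vertices of a graph make its triangles harder to find? Without
weights, one product of $n\times n$ matrices reveals whether an $n$-vertex graph has a
triangle~\cite{IR78}, so the problem takes $O(\MM(n))$ time. In \nwtri{} (\nwt{}), each vertex
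carries a weight, and we must decide whether some triangle has total weight zero. A single
matrix product no longer obviously suffices, because it does not record the weights of the
common neighbors it counts.

Work on this question began with the optimization version, for which Vassilevska and
Williams~\cite{VW06} broke the cubic barrier. Their bound was improved
in~\cite{VWY06}. Czumaj and Lingas~\cite{CL09} then came within an additive $n^{2+o(1)}$ of
matrix multiplication time by recursing on intervals of sorted weights. Vassilevska Williams
and Williams~\cite{VW13} refined the recursion and solved \nwt{} in
$O(\MM(n)+n^2\cdot 2^{O(\sqrt{\log n})})$ time. Other routes, also with subpolynomial
overhead, go through communication protocols~\cite{VW13} or weight reduction~\cite{ALW14}.
Finally, Akmal and Fischer~\cite{AF26} removed the overhead, under a standard regularity
condition on $\MM$ (Assumption~\ref{ass:mono} below).

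\begin{theorem}[Akmal and Fischer~\cite{AF26}]\label{thm:main}
There is a deterministic $O(\MM(n))$-time algorithm for \nwtri{}.
\end{theorem}

Their proof is the simplest one we know of in the literature. It opens with a warm-up in which
all weights are about equally frequent, where it is enough to run unweighted triangle detection
once for each zero-sum triple of weights. For arbitrary frequencies, they switch to a second
algorithm. For each weight $w$, it collects the weights that are no more frequent than $w$ and
packs them greedily into bundles. Since a bundle mixes different weights, a separate lemma
deletes the edges that would give the wrong sum. The analysis then bounds the size of each
bundle, the number of bundles, and the total size of the vertex sets matched against them.

In this paper, we give a simpler proof of Theorem~\ref{thm:main}, under the same assumption, by
showing that \emph{the warm-up algorithm already handles the general case}. There are no
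bundles and no edge deletions. We use only two facts. First, the cost of testing three vertex
sets for a triangle can be charged to the two larger sets, at a rate of $O(\MM(n)/n^2)$ per
pair of vertices. Second, two weights of a solution determine the third, so no pair is charged
twice.

The ingredients are old. Enumerating triples of weights is the warm-up of~\cite{AF26}, and
their counting algorithm also treats the special triples $(w,w,-2w)$ one at a time. Cutting a
rectangular product into square ones is folklore, and is used in~\cite{AF26} as well. Our
contribution is the charging argument, which shows that these two ingredients are enough.

Akmal and Fischer combine Theorem~\ref{thm:main} with a reduction
from~\cite[Theorem~3.3]{VW13} to handle the optimization version, so the following result
inherits the simpler proof.

\begin{corollary}[{\cite[Corollary~2]{AF26}}]
If the vertex weights are integers in $[-M,M]$, where $M\ge 2$, then the minimum weight of a
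triangle can be computed in $O(\MM(n)\log M)$ time.
\end{corollary}

\subsection{Additional Related Work}

Li and Vaughn~\cite{LV26} apply node-weighted triangles in unbalanced tripartite graphs to the
\textsf{Minimum $k$-Cut} problem, building on~\cite{AF26}. Shortest paths with node weights are
studied in~\cite{AFJVX25}. When the weights are polynomially bounded integers on the
\emph{edges}, a truly subcubic algorithm for zero-weight triangles was found only recently, by
Alman and Vassilevska Williams~\cite{AV26}. We use none of these results.

\section{Preliminaries}

The input is a simple graph $G=(V,E)$ with $n$ vertices, adjacency matrix $A$, and vertex
weights $\wt(v)$. Weights can be added and compared in constant time. We write $W$ for the set
of weights that occur, and call $V_w=\{v\in V:\wt(v)=w\}$ the \emph{class} of $w$.

For sets $X,Y,Z\subseteq V$, not necessarily disjoint, a \emph{triangle in $X\times Y\times Z$}
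is a triple $(x,y,z)\in X\times Y\times Z$ with $xy,yz,xz\in E$. Its vertices are distinct,
since $G$ has no loops. If each set has at most $s$ vertices, we can count these triangles in
$O(\MM(s))$ time~\cite{IR78}: multiply the submatrices $A[X,Y]$ and $A[Y,Z]$, padded with zeros
to size $s\times s$, and add up the entries $(x,z)$ of the product with $xz\in E$.

As usual $\MM(n)\ge n^2$, and we adopt the same assumption as~\cite{AF26}.
Section~\ref{sec:remarks} states what holds without it.

\begin{assumption}\label{ass:mono}
If $s\le n$, then $\MM(s)/s^2\le \MM(n)/n^2$.
\end{assumption}

\section{Node-Weighted Triangle Detection}

A solution to \nwt{} is just a triangle in $V_a\times V_b\times V_c$ for some weights with
$a+b+c=0$, so we test each such product on its own. This may look wasteful, as there can be
$\Theta(n^2)$ products and a class can have $\Theta(n)$ vertices. But the cost of a test can be
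bounded without any reference to the size of its smallest class.

\begin{lemma}\label{lem:cut}
Let $X,Y,Z\subseteq V$ satisfy $0<|X|\le\min(|Y|,|Z|)$. We can count the triangles in
$X\times Y\times Z$ in $O(|Y|\,|Z|\cdot \MM(n)/n^2)$ time.
\end{lemma}

\begin{proof}
Let $s=|X|$. Cut $Y$ arbitrarily into $\lceil |Y|/s\rceil\le 2|Y|/s$ blocks of size at most
$s$, and do the same for $Z$. For each block $Y'$ of $Y$ and each block $Z'$ of $Z$, count the
triangles in $X\times Y'\times Z'$ in $O(\MM(s))$ time. The total time is
$O(|Y|\,|Z|\cdot\MM(s)/s^2)$, and Assumption~\ref{ass:mono} gives the claim.
\end{proof}

It remains to add up these costs.

\begin{restated}
There is a deterministic $O(\MM(n))$-time algorithm for \nwtri{}.
\end{restated}

\begin{proof}
Sort the vertices by weight to obtain $W$ and the classes. Then run the following loop, and
answer ``yes'' if any test finds a triangle.

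\medskip
\begin{algorithmic}[1]
\For{each $(b,c)\in W\times W$}
  \State Let $a=-(b+c)$
  \If{$0<|V_a|\le\min(|V_b|,|V_c|)$}
    \State Test $V_a\times V_b\times V_c$ for a triangle by Lemma~\ref{lem:cut}
  \EndIf
\EndFor
\end{algorithmic}

\medskip\noindent\textbf{Correctness.}
Every triangle we find has weight $a+b+c=0$. Conversely, given a triangle of weight zero, name
its vertices $x,y,z$ so that the class of $x$ is smallest. We find a triangle in the iteration
with $(b,c)=(\wt(y),\wt(z))$.

\medskip\noindent\textbf{Running Time.}
For fixed $b$, the value $a$ decreases as $c$ increases, so one backward scan of the sorted
list $W$ locates all the classes $V_a$. Everything other than the tests therefore takes
$O(n^2)$ time. By Lemma~\ref{lem:cut}, the tests take time at most a constant multiple of
\[
  \sum_{b,c\in W}|V_b|\,|V_c|\cdot\frac{\MM(n)}{n^2}
  \;=\;\Bigl(\sum_{w\in W}|V_w|\Bigr)^{2}\cdot\frac{\MM(n)}{n^2}
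  \;=\;\MM(n).\qedhere
\]
\end{proof}

\section{Additional Remarks}\label{sec:remarks}

The proof is now complete. We close by checking that it also gives the extensions of
Theorem~\ref{thm:main} recorded in~\cite{AF26}.

\paragraph{Reduction to Unweighted Triangle Detection.}
The algorithm consists of $O(n^2)$ bookkeeping and a list of unweighted tests, the $i$-th on
three sets of size at most $s_i\le n$. The pair $(b,c)$ contributes at most
$4|V_b||V_c|/s^2$ tests with $s_i=s=|V_a|$, so
\[
  \sum_i s_i^2\le 4n^2 .
\]
Thus, even without Assumption~\ref{ass:mono}, the running time is $O(n^2+\sum_i\MM(s_i))$ for
sizes satisfying this inequality. This is the unconditional form of the theorem
in~\cite{AF26}.

Any algorithm for triangle detection can perform the tests, using a tripartite graph on
disjoint copies of the three sets. Suppose it takes time $\Tri(n)$ on $n$ vertices, with
$\Tri(n)/n^2$ nondecreasing. Then the tests cost $O(\sum_i\Tri(3s_i))\le O(\Tri(3n))$. We may
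replace $\Tri(3n)$ by $O(\Tri(n))$, since a graph on $3n$ vertices can be handled by cutting it
into $O(1)$ groups of at most $n/3$ vertices and testing every union of three groups.

\paragraph{Real Weights.}
The weights are used only to sort the vertices and to compare sums $a+b+c$ with zero. The
theorem therefore holds for real weights in the addition-comparison model.

\paragraph{Counting Weighted Triangles.}
The counting algorithm of~\cite{AF26} breaks ties between frequencies and separates three types
of triangles. Here we simply count the triangles in $V_a\times V_b\times V_c$ for \emph{every}
$(a,b,c)\in W^3$ with $a+b+c=0$, letting a smallest of the three classes play the role of $X$
in Lemma~\ref{lem:cut}. Each solution is counted once for each ordering of its vertices, so we
divide the total by six. The triple $(a,b,c)$ costs
\[
  O\bigl((|V_a||V_b|+|V_b||V_c|+|V_c||V_a|)\cdot\MM(n)/n^2\bigr).
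\]
Any two of $a,b,c$ determine the third, so each of the three products sums to at most $n^2$
over all triples. The running time is again $O(\MM(n))$.

\paragraph{Larger Patterns and Sparse Graphs.}
The bounds in~\cite[Section~4]{AF26} for larger node-weighted patterns and for sparse graphs
come from earlier reductions that call an \nwt{} algorithm as a black box. The algorithm above
can be substituted in both.

\end{document}
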